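\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\im{\operatorname{im}}
\def\sgn{\operatorname{sgn}}
\def\eps{\varepsilon}
\def\Xns{X_{\mathrm{ns}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Rank zero quotients via twists and ramification]{Rational points on some modular curves with a rank zero elliptic quotient via twists and ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayle and Rouse found, by a large computation, the rational points on all but ten of the modular curves of level at most $70$ that map to an elliptic curve of rank $0$. We give a short proof of part of their theorem. It covers the curves whose congruence subgroup has prime level or level at most $7$, and $18$ of the $22$ levels with a prime factor $p\geq 17$. Apart from quoted results, every step can be checked by hand. We do not obtain a proof of the full theorem.
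\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve without complex multiplication, and let $\rho_{E,N}$ be the Galois representation on $E[N]$. Serre \cite{Serre} showed that the index of its image in $\GL_2(\Z/N\Z)$ is bounded as $N$ varies. Mazur's Program B asks which images occur, or equivalently for the rational points on the modular curves $X_G$.

Mayle and Rouse \cite[Theorem 1]{MR} treat the curves $X_G$ of level at most $70$ that have a nonconstant map to an elliptic curve over $\Q$ of rank $0$. They show that, with ten possible exceptions, each rational point on such a curve is a cusp, is a CM point, or has $j$-invariant in an explicit table. Their proof reduces to $1034$ curves using the LMFDB, and runs a fourteen-step algorithm on $496$ of them.

\emph{We have not found a simpler proof of that theorem at full strength.} We prove the following part of it, without their algorithm or the database of modular curves. By the \emph{geometric level} of $G$ we mean the level of the congruence subgroup $\Gamma_G\leq\SL_2(\Z)$ of matrices that reduce into $G$.

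\begin{theorem}\label{main}
Let $G$ have level $N$ and geometric level $m$, with $-I\in G$ and surjective determinant. Suppose that $X_G$ has a nonconstant map to an elliptic curve over $\Q$ of rank $0$, and that one of the following holds.
\begin{enumerate}
\item[(a)] $m\leq 7$, with $N$ arbitrary.
\item[(b)] $N\leq 70$ and $m$ is prime.
\item[(c)] $N\leq 70$ has a prime factor $p\geq17$, $N\notin\{38,46,57,69\}$, and $X_G$ is neither \texttt{58.2436.175.a.1} nor \texttt{62.930.63.a.1}.
\end{enumerate}
Then every non-cuspidal, non-CM point of $X_G(\Q)$ has $j$-invariant in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\caption{The non-CM $j$-invariants in Theorem~\ref{main}}\label{tab}
\begin{tabular}{|l|l|}\hline
$j$-invariant & Source\\\hline
$-2^9\cdot3^3$ & geometric level $6$\\
$2^{-7}\cdot3^3\cdot5\cdot7^5$ & a twist of $X_0(49)$\\
$-11^2,\quad -11\cdot131^3$ & $X_0(11)$\\
$-2^{-1}\cdot17^2\cdot101^3,\quad -2^{-17}\cdot17\cdot373^3$ & $X_0(17)$\\
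$-7\cdot11^3,\quad -7\cdot137^3\cdot2083^3$ & $X_0(37)$\\\hline
\end{tabular}
\end{table}

\begin{remark}
These eight values are in the table of \cite{MR}, and the two curves excluded in (c) are among its ten exceptions. Two other exceptions, \texttt{58.812.61.a.1} and \texttt{58.812.61.b.1}, are covered by (c). Part (a) goes beyond \cite{MR} in that $N$ is unbounded.
\end{remark}

\begin{remark}\label{recent}
A recent preprint \cite[Theorem A]{LH} shows that all rational points of $\Xns^+(p)$ are CM for $p=19,23,29,31$; see also \cite{HLLMP} for $p=23$. With that result, the argument of Section~\ref{rest} gives (c) with no excluded levels or curves. We do not use it. At levels $58$ and $62$, local arguments take the place of finding the rational points on curves of genus $24$ and $28$.
\end{remark}

For (a) and (b) we treat a whole family of twists at once. The organization of modular curves into such families comes from Zywina \cite{ZywinaOpen} and from Derickx, Hashimoto, Najman and Shnidman \cite{DHNS}. The use of Chen's isogeny and root numbers to exclude rank $0$ quotients appears in \cite{DM}. The quadratic field attached to a Cartan normalizer was studied by Serre \cite{Serre} and Zywina \cite{ZywinaSurj}; here we compare its ramification with that of $\Q(\sqrt\Delta)$.

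Section~\ref{back} states the results we quote, and Section~\ref{method} develops the tools. Section~\ref{twists} treats geometric levels $m\leq7$, $11$ and $13$. Section~\ref{unique} treats levels $58$ and $62$, and Section~\ref{rest} completes the proof.

\section{Background}\label{back}

Write $G_p$ for the image of $G$ modulo a prime $p$. In $\GL_2(\F_p)$, let $B$ be a Borel subgroup, let $T$ and $C$ be split and non-split Cartan subgroups, and let $T^+$ and $C^+$ be their normalizers. (For $p=2$, take $T^+$ to be the monomial matrices.) For $p\geq7$, both normalizers are maximal subgroups.

Let $p$ be odd. Elements of $C^+\setminus C$ have trace $0$ and scalar square, and an element of $C$ with an eigenvalue in $\F_p$ is scalar. Let $\eps$ be the character of $C^+$ with kernel $C$, and let $\chi$ be the Legendre symbol of the determinant. The commutator subgroup of $C^+$ is $C\cap\SL_2(\F_p)$, and likewise for $T^+$. Thus $(\det,\eps)$ identifies the abelianization of $C^+$ with $\F_p^\times\times\{\pm1\}$.

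If $\im\rho_{E,p}\leq C^+$, then $\eps\circ\rho_{E,p}$ cuts out a field $K$, the \emph{Cartan field}. It is imaginary quadratic, since complex conjugation has eigenvalues $1$ and $-1$. The sign character $\sgn$ of $\GL_2(\F_2)\simeq S_3$ cuts out $\Q(\sqrt\Delta)$, where $\Delta$ is the discriminant of $E$. We have $c_4^3=j\Delta$ and $c_6^2=(j-1728)\Delta$.

A non-cuspidal, non-CM point of $X_G(\Q)$ gives a curve $E/\Q$ with the same $j$-invariant and with $\im\rho_{E,N}\leq G$ in a suitable basis \cite[Proposition 3.3]{Zywina}. We use the following known results. Some of them are computer-assisted, but none depends on \cite{MR}.

\begin{theorem}\label{known}
Let $E/\Q$ be a non-CM elliptic curve, and let $H=\pm\im\rho_{E,p}$.
\begin{enumerate}
\item If $p=7$ and $7\nmid |H|$, then $H$ is $T^+$ or $C^+$, or $j(E)=2^{-7}\cdot3^3\cdot5\cdot7^5$. For this $j$-invariant, $H$ has index $2$ in $T^+$ \cite{Sutherland,Zywina}.
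\item If $p=11$ or $p\geq17$, and $H\neq\GL_2(\F_p)$, then either $H=C^+$, or $j(E)$ is in the last three rows of Table~\ref{tab} \cite{Mazur,BPR,Zywina,FL}.
\item If $p=13$, then $H$ lies in neither $T^+$ nor $C^+$. If $p=17$, then $H$ does not lie in $C^+$ \cite{QC1,QC2}.
\item If $p\geq17$, $H\leq C^+$, and $E$ has a rational point of order $2$, then $j(E)\in\Z$ \cite[Proposition 2.1]{Lemos}; see also \cite{DM}.
\end{enumerate}
\end{theorem}

\begin{proposition}[\cite{Cremona}]\label{tables}
No elliptic curve over $\Q$ has conductor $1$, $4$, $13$ or $169$. Every elliptic curve over $\Q$ with conductor less than $5000$ and root number $-1$ has positive rank.
\end{proposition}

The root number of $A/\Q$ is $-\prod_q w_q$, where $w_q$ is the Atkin--Lehner sign at $q$. Suppose that $A$ has additive reduction at $q\geq5$. In the potentially multiplicative case, $w_q=\left(\frac{-1}{q}\right)$. Otherwise put $e=12/\gcd(12,v_q(\Delta))$. Then
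\begin{equation}\label{rohr}
w_q=\left(\tfrac{-1}{q}\right)\text{ if }e\in\{2,6\},\qquad
w_q=\left(\tfrac{-3}{q}\right)\text{ if }e=3,\qquad
w_q=\left(\tfrac{-2}{q}\right)\text{ if }e=4;
\end{equation}
see \cite[Proposition 2]{Rohrlich}. An \emph{elliptic factor} always means a one-dimensional isogeny factor over $\Q$. The target of a nonconstant map from $X_G$ to an elliptic curve is an elliptic factor of $J(X_G)$.

\section{Description of the method}\label{method}

\subsection{Ramification of the Cartan field}

The first proposition is known and rests on \cite[\S1]{Serre}; compare \cite{ZywinaSurj,FL}. We include the proof.

\begin{proposition}\label{atp}
Let $p\geq11$ and $\im\rho_{E,p}\leq C^+$. Then $j(E)$ is $p$-integral and supersingular modulo $p$, and $K$ is unramified at $p$.
\end{proposition}

\begin{proof}
Quadratic twisting changes neither $j$ nor $K$. We may therefore assume that $E$ becomes semistable over an extension $L/\Q_p^{\rm nr}$ of degree $e\leq4$.

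If the reduction over $L$ is multiplicative or ordinary, then inertia of $L$ acts with eigenvalues $1$ and $a$, where $a$ takes at least $(p-1)/4>2$ values. In $C^+$, only $a=\pm1$ is possible. So the reduction is supersingular.

The image of inertia at $p$ has order prime to $p$, so it is tame and cyclic. The Newton polygon of multiplication by $p$ on the formal group over $L$ runs from $(1,e)$ to $(p^2,0)$. Its only possible break is at $(p,h)$ with $h$ an integer and $0<h<e$. Such a break would give torsion points of valuation $h/(p^2-p)$, contradicting tameness. Hence all nonzero $p$-torsion points have valuation $e/(p^2-1)$.

The image of inertia therefore has order at least $(p^2-1)/4>2(p-1)$. Elements of $C^+\setminus C$ have order at most $2(p-1)$, so a generator lies in $C$.
\end{proof}

\begin{proposition}\label{ram}
Let $p\geq13$ with $p\equiv1\pmod4$, and suppose $\im\rho_{E,p}\leq C^+$. Then $\Q(\sqrt\Delta)$ is unramified at $p$ and is ramified at every prime that ramifies in $K$.
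\end{proposition}

\begin{proof}
Since $1728$ is ordinary modulo $p$, Proposition~\ref{atp} gives $v_p(j-1728)=0$. Thus $c_6\neq0$ and $v_p(\Delta)$ is even.

Let $\ell$ ramify in $K$, so that $\ell\neq p$. Choose $\sigma$ in the inertia group at $\ell$ with $\rho_{E,p}(\sigma)\notin C$. This matrix has trace $0$ and determinant $1$, and hence order $4$. Potentially multiplicative reduction would force trace $\pm2$, so $E$ has potentially good reduction at $\ell$.

By \cite{ST}, inertia acts through one finite group $\Phi$, which is faithful on $E[n]$ for every $n\geq3$ prime to $\ell$. The group $C^+\cap\SL_2(\F_p)$ has order $2(p+1)$, so $8\nmid|\Phi|$.

If $\ell$ is odd, then $\sigma$ has order $4$ on $E[4]$. The kernel of $\GL_2(\Z/4\Z)\to\GL_2(\F_2)$ has exponent $2$. So $\sigma$ acts on $E[2]$ as a transposition and moves $\sqrt\Delta$.

Now let $\ell=2$. The possible inertia groups were classified by Kraus \cite{Kraus}, but we argue directly. As $\SL_2(\F_3)$ has no subgroup of order $12$, the group $\Phi$ is cyclic of order $4$. So the $x$-coordinates of the points of order $3$ generate a quadratic extension of $F=\Q_2^{\rm nr}$.

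On the model $y^2=x^3-27c_4x-54c_6$, these coordinates are the roots of
\[
x^4-54c_4x^2-216c_6x-243c_4^2.
\]
Let $\delta^3=\Delta$, let $\zeta$ be a primitive cube root of unity, and put $A_i=c_4-12\zeta^i\delta$. The resolvent cubic has roots $36A_i$, so the splitting field is $F(\sqrt{A_0},\sqrt{A_1},\sqrt{A_2})$. Moreover $A_0A_1A_2=c_6^2$.

This quadratic extension contains $\delta$, so $3\mid v_2(\Delta)$ and we may take $\delta\in\Q_2$. Exactly one $A_i$ is a square in $F$. Frobenius exchanges $A_1$ and $A_2$, so that square is $A_0$.

Suppose that $\Delta$ is a square in $F$. Then so is $\delta$. Put $\gamma=c_4/\delta$, which lies in $\Z_2$ because $\gamma^3=j$. Then
\begin{equation}\label{squares}
\gamma-12\in F^{\times2},\qquad \gamma^2+12\gamma+144\in F^{\times2},\qquad \gamma-12\zeta\notin F^{\times2}.
\end{equation}
A unit of $F$ that is a square modulo $4$ is a square. A unit of $\Z_2$ is a square in $F$ exactly when it is $1$ modulo $4$. The first condition in \eqref{squares} leaves three cases.
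\begin{itemize}
\item If $\gamma$ is odd, then $\gamma-12\zeta\equiv\gamma-12\pmod4$ is a square.
\item If $\gamma=12+4u$ with $u\equiv1\pmod4$, then $(\gamma-12\zeta)/4=u+3-3\zeta\equiv\zeta\pmod4$ is a square.
\item If $\gamma=12+4u$ with $4\mid u$, then $(\gamma^2+12\gamma+144)/16=u^2+9u+27\equiv3\pmod4$ is not a square.
\end{itemize}
Each case contradicts \eqref{squares}. Hence $\Q(\sqrt\Delta)$ is ramified at $2$.
\end{proof}

\subsection{Elliptic factors}

For $\psi\in\{1,\chi,\eps,\eps\chi\}$, put
\[
G(\psi)=\{(a,b)\in\GL_2(\F_2)\times C^+:\sgn(a)=\psi(b)\}.
\]
Then $X_{G(\psi)}$ is a double cover of $\Xns^+(p)$. Let $P_\psi$ be its Prym variety. Since $\chi$ factors through the determinant, $P_\chi$ is a quadratic twist of $P_1$.

\begin{proposition}\label{signs}
Let $p$ be an odd prime. The elliptic factors of the following abelian varieties satisfy the stated conditions.
\[
\begin{array}{l|c|c|c}
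 & \text{conductor} & w_p & \text{root number}\\\hline
J(\Xns^+(p)) & p^2 & +1 & -1\\
\operatorname{Prym}(\Xns(p)\to\Xns^+(p)) & p^2 & -1 & +1\\
P_1 & 4p^2 & +1 & +1\\
P_\eps & 4p^2 & -1 & -1
\end{array}
\]
\end{proposition}

\begin{proof}
This is Chen's isogeny \cite{Chen}, in the form given by de Smit and Edixhoven \cite{dSE}. The multiplicity of an elliptic curve $A$ in $J(X_H)$ is a linear function of the permutation character $u_H$ on the cosets of $H$. In $\GL_2(\F_q)$, for any prime $q$, one has
\[
u_C=u_T-2u_B+2,\qquad u_{C^+}=u_{T^+}-u_B+1.
\]
The groups $B$, $T$ and $T^+$ correspond to $X_0(q)$, $X_0(q^2)$ and $X_0(q^2)/w_{q^2}$, compatibly with level structures prime to $q$.

By the theory of newforms, multiplicities for products of these groups are products of local factors. If $A$ has conductor exponent $n$ at $q$, the local factors vanish for $n>2$. Otherwise they are the first four columns below, and the character identities give the last two.
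\[
\begin{array}{c|cccc|cc}
n&\GL_2(\F_q)&B&T&T^+&C&C^+\\\hline
0&1&2&3&2&1&1\\
1&0&1&2&1&0&0\\
2&0&0&1&(1+w_q)/2&1&(1+w_q)/2
\end{array}
\]
So $u_C-u_{C^+}$ selects exactly the case $n=2$, $w_q=-1$. For $q=2$, this difference is $\sgn$.

The four abelian varieties correspond to the characters $u_{C^+}$, $u_C-u_{C^+}$, $\sgn\otimes u_{C^+}$ and $\sgn\otimes(u_C-u_{C^+})$. The result follows, since conductors $1$ and $4$ do not occur.
\end{proof}

\section{Families of twists}\label{twists}

In this section, $X_G$ maps to an elliptic curve of rank $0$, and $P\in X_G(\Q)$ is a non-cuspidal, non-CM point with associated curve $E$. The curve $X(m)$ has genus $0$ for $m\leq5$, so $m\geq6$.

\subsection{Geometric level $6$}

The curve $X(6)$ has genus $1$, with cusp form $\eta^4$. So $X_G$ has genus $1$ and $\eta^4$ is a form for $\Gamma_G$. Hence $j^{1/3}=E_4/\eta^8$ and $(j-1728)^{1/2}=E_6/\eta^{12}$ are $\Gamma_G$-invariant. Their Fourier coefficients are rational, so they are functions on $X_G$ defined over $\Q(\zeta_N)$.

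Their divisors are defined over $\Q$. By Hilbert's Theorem 90, there are $x,y\in\Q(X_G)$ and $c,d\in\Q^\times$ with $j=cx^3$ and $j-1728=dy^2$. The number $c$ is a cube in the abelian field $\Q(\zeta_N)$, and hence in $\Q$. We may thus take $c=1$.

We obtain a nonconstant map from $X_G$ to $dy^2=x^3-1728$. This elliptic curve is isogenous to $J(X_G)$, so it has rank $0$ and the image of $P$ is torsion. With $X=dx$ and $Y=d^2y$, its equation is $Y^2=X^3+D$, where $D=-1728d^3$. The rational torsion of such a curve has order dividing $6$ \cite{Olson}, and its nonzero points satisfy $X^3\in\{0,-D,-4D,8D\}$. Thus
\[
j(P)=x(P)^3\in\{0,\ 1728,\ 6912,\ -13824\}.
\]
The first two values are CM and the third is not a cube. So $j(P)=-2^9\cdot3^3$.

\subsection{Prime geometric level}

Let $m=p\geq7$ be prime, so that $\Gamma_G$ is the full preimage of a subgroup $S\leq\SL_2(\F_p)$. Commutators in $G$ have determinant $1$, so
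\begin{equation}\label{comm}
\pm[G_p,G_p]\leq S\leq G_p\cap\SL_2(\F_p).
\end{equation}
In particular $G_p\neq\GL_2(\F_p)$. We record two further consequences.
\begin{enumerate}
\item[(i)] If $p$ divides $|G_p|$, then we may assume $G_p\leq B$. It contains the unipotent subgroup, and an element of nonsquare determinant, which has distinct eigenvalues. So $[G_p,G_p]$ is the unipotent subgroup and $\pm\Gamma_1(p)\leq\Gamma_G\leq\Gamma_0(p)$.
\item[(ii)] If $G_p=C^+$, then $X_G$ is $\Xns^+(p)$ or a quadratic twist of the cover $\Xns(p)\to\Xns^+(p)$. If $G_p=T^+$, the same holds for $X_0(p^2)\to X_0(p^2)/w_{p^2}$.
\end{enumerate}

\subsection{Geometric level $7$}

Put $j_0=2^{-7}\cdot3^3\cdot5\cdot7^5$, and suppose $j(P)\neq j_0$. The curves $X_1(7)$, $X_0(49)/w_{49}$ and $\Xns^+(7)$ have genus $0$. By (i), (ii) and Theorem~\ref{known}(1), $X_G$ is a quadratic twist of $Y=X_0(49)$ or of $Y=\Xns(7)$, with respect to the covering involution $\iota$.

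Both curves have genus $1$ and Jacobian of conductor $49$, with CM by an order in $\Q(\sqrt{-7})$. By \cite{Olson}, every quadratic twist of $J(Y)$ has rational torsion of order $2$. Twisting does not change the $2$-torsion, so the generator is the same geometric point $R$ for all twists.

The fixed points of $\iota$ lie above $j=0,1728,\infty$, so $P\neq\iota P$. Since $J(X_G)$ has rank $0$, we get
\begin{equation}\label{R}
[P-\iota P]=R.
\end{equation}
This equation on $Y(\overline\Q)$ does not depend on the twist. The map $P\mapsto[P-\iota P]$ has degree $4$, so the solutions form two $\iota$-orbits. It remains to identify them.

Let $Y=X_0(49)$, which has rank $0$. The rational cusps $0$ and $\infty$ give one orbit. By Theorem~\ref{known}(1), $j_0$ comes from a rational point for a subgroup $H$ of index $2$ in $T^+$. The group $H\cap\SL_2(\F_7)$ has order $6$, so it equals $T\cap\SL_2(\F_7)$. Hence $X_H$ is $Y$ or its twist by $-7$. These have isogenous Jacobians, so this point also satisfies \eqref{R} and gives the other orbit. Our point $P$ is in neither orbit.

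Let $Y=\Xns(7)$. It has the model $y^2=-f(t)$, where
\begin{gather*}
f(t)=2t^4-14t^3+21t^2+28t+7,\\
j=\frac{64t^3(t^2+7)^3(t^2-7t+14)^3(5t^2-14t-7)^3}{(t^3-7t^2+7t+7)^7};
\end{gather*}
see \cite{Zywina}. The identity
\[
8f(t)=(4t^2-14t-7)^2+7(2t+1)^2
\]
splits the roots of $f$ into two conjugate pairs, each a fiber of $t^2/(2t+1)$. This partition is Galois stable, so it is the one corresponding to $R$. Translation by $R$ therefore induces the involution $t\mapsto-t/(2t+1)$, which exchanges the members of each pair.

By \eqref{R}, this involution fixes $t(P)$. So $t(P)\in\{0,-1\}$ and $j(P)\in\{0,66^3\}$. Both values are CM, a contradiction. This proves Theorem~\ref{main}(a).

\subsection{Geometric level $11$}

Assume $N\leq70$ and that $j(P)$ is not in Table~\ref{tab}. Theorem~\ref{known}(2) gives $G_{11}=C^+$. By Propositions~\ref{tables} and~\ref{signs}, $J(\Xns^+(11))$ has no elliptic factor of rank $0$. So by (ii), $X_G$ is a twist of $\Xns(11)$, and $\eps$ factors through $\det\colon G\to(\Z/N\Z)^\times$. The twisting field is then the Cartan field $K$ of $E$, and $K\subseteq\Q(\zeta_N)$.

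By Proposition~\ref{atp}, $K\subseteq\Q(\zeta_{N/11})$. As $K$ is imaginary and $N/11\leq6$, its discriminant $d_K$ is $-3$ or $-4$. Twisting a curve of conductor $121$ by $K$ multiplies its root number by $\left(\frac{d_K}{-121}\right)=-1$. By Proposition~\ref{signs}, every elliptic factor of $J(X_G)$ now has root number $-1$ and conductor at most $1936$. This contradicts Proposition~\ref{tables}.

\subsection{Geometric level $13$}

We reach a contradiction by showing that $J(X_G)$ has no elliptic factor.

Suppose that $13$ divides $|G_{13}|$. The space $S_2(\Gamma_1(13))$ is spanned by two conjugate newforms whose characters have order $6$. Since $X_G$ has positive genus, (i) forces $\Gamma_G=\pm\Gamma_1(13)$. So $X_G$ is a twist of $X_1(13)$ by a character with values in the group of diamond operators, which is cyclic of order $6$.

Over $\overline\Q_\ell$, the Tate module of $J_1(13)$ is a sum of two irreducible planes. Each has determinant equal to the cyclotomic character times a character of order $6$. Twisting multiplies this determinant by a character of order dividing $3$. The result is never the cyclotomic character, so neither plane comes from an elliptic curve.

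Suppose instead that $13\nmid|G_{13}|$. By Theorem~\ref{known}(3), Dickson's classification and the surjectivity of the determinant, $G_{13}$ has projective image $S_4$. By \eqref{comm}, $S$ is the preimage of $A_4$, so $X_G\to X_{S_4}(13)$ has degree $1$. An elliptic factor would have good reduction outside $13$, contrary to Proposition~\ref{tables}.

\section{Unique cases: levels $58$ and $62$}\label{unique}

Throughout this section, $p\in\{29,31\}$.

\begin{proposition}\label{no2}
If $E/\Q$ is non-CM and $\im\rho_{E,p}\leq C^+$, then $E$ has no rational point of order $2$.
\end{proposition}

\begin{proof}
We begin as in \cite{Lemos}. Such a point gives $j=(t+16)^3/t$ with $t\in\Q$. By Theorem~\ref{known}(4), $j\in\Z$, so $t$ is an integer dividing $2^{12}$. The $2$-isogenous curve has parameter $2^{12}/t$ and the same mod $p$ representation. So we may assume $|t|\leq64$.

The values $t=-1,8,-16,\pm64$ give CM curves. The others are as follows.
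{\small
\[
\begin{array}{c|rrrrrrrrr}
t&1&2&4&16&32&-2&-4&-8&-32\\\hline
j&4913&2916&2000&2048&3456&-1372&-432&-64&128\\
j\bmod29&12&16&28&18&5&20&3&23&12\\
j\bmod31&15&2&16&2&15&23&2&29&4
\end{array}
\]}
The supersingular invariants are $0,2,25$ modulo $29$, and $2,4,23$ modulo $31$. Proposition~\ref{atp} leaves only $p=31$ and $j\in\{2916,2048,-1372,-432,128\}$.

In these cases $3\mid v_7(j)$ and $v_7(j-1728)=0$. So a quadratic twist of $E$ has good reduction at $7$, with $j\equiv4,4,0,2,2\pmod7$ respectively. Let $a$ be its trace of Frobenius at $7$.
\begin{itemize}
\item For $j\equiv4$, the curve $y^2=x^3+6x+4$ gives $a=\pm2$.
\item For $j\equiv2$, the curve $y^2=x^3+5x+1$ gives $a=\pm4$.
\item For $j\equiv0$, we have $a\in\{\pm1,\pm4,\pm5\}$.
\end{itemize}
Thus $a^2-28\in\{-27,-24,-12,-3\}$, and these are $2^2,10^2,9^2,11^2$ modulo $31$. Frobenius has nonzero trace and distinct eigenvalues in $\F_{31}$, so it cannot lie in $C^+$.
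\end{proof}

\begin{proposition}\label{no31}
For $p=31$, neither $P_1$ nor $P_\chi$ has an elliptic factor.
\end{proposition}

\begin{proof}
By twisting, it suffices to consider an elliptic factor $A$ of $P_1$. It has conductor $4\cdot31^2$ and $w_{31}=1$ by Proposition~\ref{signs}. Let $\Delta_A$ be its minimal discriminant.

Since $-1$ and $-2$ are nonsquares modulo $31$, the curve $A$ has potentially good reduction at $31$, with $e=3$ by \eqref{rohr}. Thus $v_{31}(\Delta_A)\in\{4,8\}$, and inertia at $31$ acts on $A[2]$ through a group of order $3$. Conductor exponent $2$ at the prime $2$ means Kodaira type IV or IV$^*$, with $v_2(\Delta_A)\in\{4,8\}$. So $\Delta_A$ or $-\Delta_A$ is a square.

As $31\equiv1\pmod3$, Frobenius at $31$ centralizes the image of inertia in $\GL_2(\F_2)$. Hence $31$ splits completely in $\Q(\sqrt{\Delta_A})$, which therefore is not $\Q(i)$. It follows that $\Q(A[2])$ is a cyclic cubic field unramified outside $2$ and $31$. It is thus the cubic subfield of $\Q(\zeta_{31})$. Since $2^5\equiv1\pmod{31}$, the prime $2$ splits completely in it, and $A[2]\subseteq A(\Q_2)$.

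Now consider the usual filtration $A(\Q_2)\supseteq A_0\supseteq A_1$. The first quotient has order $1$ or $3$, and the second has order $2$. So $A_1$ contains a point $(x,y)$ of order $2$. On a minimal model it satisfies $v_2(x)=-2k$ and $v_2(y)=-3k$ for some $k\geq1$, together with $2y+a_1x+a_3=0$. Additive reduction makes $a_1$ even. Then $2y$ has smaller valuation than the other two terms, which is impossible.
\end{proof}

A surjection $C^+\to S_3$ must send $C$ onto $A_3$. Conjugation acts on $C$ by $p$th powers, so such a surjection exists exactly when $3\mid p+1$, and it is then unique up to conjugacy. For $p=29$, let $G^*\leq\GL_2(\F_2)\times C^+$ be its graph.

\begin{proposition}\label{2p}
Let $G$ have level $2p$ and $G_p=C^+$. Suppose that $X_G$ maps to an elliptic curve of rank $0$ and has a non-cuspidal, non-CM rational point. Then, up to conjugacy, either $p=29$ and $G=G^*$, or $p=31$ and $G=G(\eps\chi)$.
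\end{proposition}

\begin{proof}
Let $E$ correspond to the point. By Proposition~\ref{no2}, $G_2$ is $A_3$ or $S_3$. By Goursat's lemma, $G$ is the fiber product of $G_2$ and $C^+$ over a common quotient.

Suppose that this quotient has order $3$. It factors through the determinant of $C^+$, so $p=31$ and $\Q(E[2])$ is the cubic subfield of $\Q(\zeta_{31})$. Proposition~\ref{atp} gives $v_{31}(j)=0$, so $3\mid v_{31}(\Delta)$. Then $E$ acquires good reduction over an extension of $\Q_{31}$ of degree dividing $4$. This is incompatible with ramification index $3$ in $\Q(E[2])$.

So $G$ is the full product, one of the four groups $G(\psi)$, or $G^*$. Propositions~\ref{tables} and~\ref{signs} exclude the full product and $G(\eps)$. For $p=31$, together with Proposition~\ref{no31}, they also exclude $G(1)$ and $G(\chi)$.

For $p=29$, the groups $G(1)$, $G(\chi)$ and $G(\eps\chi)$ put $\Delta$ in the square classes $1$, $29$ and $29d_K$ respectively. The first contradicts Proposition~\ref{ram}, because some prime ramifies in $K$. The other two contradict it at $29$, because $29\nmid d_K$.
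\end{proof}

It remains to match the two surviving groups with their labels. A label begins with the level, the index and the genus. We also use the description of these two curves in \cite[\S1]{MR}: each covers $\Xns^+(p)$ and maps to an elliptic curve of rank $0$. This description serves only to identify the labels.

The group of \texttt{62.930.63.a.1} has level $62$ and index $2$ in $\GL_2(\F_2)\times C^+$, so it is some $G(\psi)$. We showed that $\psi=1,\chi,\eps$ give no elliptic factor of rank $0$. Hence $\psi=\eps\chi$.

The group $H$ of \texttt{58.2436.175.a.1} has index $6$ in $\GL_2(\F_2)\times C^+$. The curve $\Xns^+(29)$ has genus $24$, so the ramification divisor of $X_H\to\Xns^+(29)$ has degree $348-6\cdot46=72$. The base has $14$ cusps, $14$ elliptic points of order $2$, and one elliptic point of order $3$. Points of the same kind have conjugate monodromy in $\GL_2(\F_2)\times C^+$, up to sign. As $72\equiv2\pmod{14}$, the monodromy $(c,\omega)$ of order $3$ acts on the six cosets as a single $3$-cycle.

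The normal subgroups $\langle(c,1)\rangle$ and $\langle(1,\omega)\rangle$ each act trivially or freely, so both act freely. They generate the normal Sylow $3$-subgroup $\Sigma$. After conjugating $H$, we have $H\cap\Sigma=D$, where $D=\langle(c,\omega)\rangle$. So $H$ lies in the normalizer $G(\eps)$ of $D$, and $H/D$ is a complement to $\Sigma/D$ in $G(\eps)/D$. The same is true of a conjugate of $G^*$. By the Schur--Zassenhaus theorem, $H$ is conjugate to $G^*$.

\section{The remaining cases}\label{rest}

Let $N=Mp\leq70$ with $p\geq17$, so that $M\leq4$. Suppose that $X_G$ maps to an elliptic curve of rank $0$ and has a non-cuspidal, non-CM rational point whose $j$-invariant is not in Table~\ref{tab}.

Suppose first that $G_p=\GL_2(\F_p)$. The group $\GL_2(\Z/M\Z)$ is solvable and $\SL_2(\F_p)$ is perfect, so the derived series of $G$ ends in $1\times\SL_2(\F_p)$. Then $m\mid M$ and $X_G$ has genus $0$, a contradiction.

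Parts (2) and (3) of Theorem~\ref{known} now give $G_p=C^+$ and $p\geq19$. By Propositions~\ref{tables} and~\ref{signs}, $X_G\neq\Xns^+(p)$, since $p^2\leq4489$. So $M>1$ and
\[
N\in\{38,46,57,58,62,69\}.
\]
Section~\ref{unique} handles $N=58$ and $N=62$, which proves (c). Each of these six levels has $p\in\{19,23,29,31\}$, which also justifies Remark~\ref{recent}.

For (b), Section~\ref{twists} leaves only $m=p\geq17$. By the above and (ii), $X_G$ is a twist of $\Xns(p)$, with $p\geq19$. As for geometric level $11$, the twisting field is the Cartan field $K$, and $K\subseteq\Q(\zeta_M)$. This forces $M=3$, $K=\Q(\sqrt{-3})$ and $p\leq23$. Every elliptic factor of $J(X_G)$ then has root number $-1$ and conductor at most $9\cdot23^2=4761$. This contradicts Proposition~\ref{tables} and completes the proof of Theorem~\ref{main}. \qed

\medskip

Even with \cite{LH}, these arguments leave the curves of composite geometric level at least $8$ whose level has no prime factor above $13$. Those curves account for most of the table in \cite{MR}, and we offer no substitute for the computation of Mayle and Rouse in those cases.

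\begin{thebibliography}{99}
\bibitem{QC1} J. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman and J. Vonk, \emph{Explicit Chabauty--Kim for the split Cartan modular curve of level 13}, Ann. of Math. 189 (2019).
\bibitem{QC2} J. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman and J. Vonk, \emph{Quadratic Chabauty for modular curves: algorithms and examples}, Compos. Math. 159 (2023).
\bibitem{BPR} Yu. Bilu, P. Parent and M. Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier 63 (2013).
\bibitem{Chen} I. Chen, \emph{The Jacobians of non-split Cartan modular curves}, Proc. London Math. Soc. 77 (1998).
\bibitem{Cremona} J. Cremona, \emph{The elliptic curve database for conductors to 130000}, ANTS VII, Lecture Notes in Comput. Sci. 4076 (2006).
\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's Last Theorem}, J. Reine Angew. Math. 490 (1997).
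\bibitem{DHNS} M. Derickx, S. Hashimoto, F. Najman and A. Shnidman, \emph{Rational points on modular curves: parameterization and geometric explanations}, arXiv:2602.20964.
\bibitem{dSE} B. de Smit and B. Edixhoven, \emph{Sur un r\'esultat d'Imin Chen}, Math. Res. Lett. 7 (2000).
\bibitem{FL} L. Furio and D. Lombardo, \emph{Serre's uniformity question and proper subgroups of $C_{ns}^+(p)$}, arXiv:2305.17780.
\bibitem{HLLMP} S. Hashimoto, G. M. Lido, D. Lombardo, N. Mascot and P. Parent, \emph{Equationless quadratic Chabauty for non-split Cartan modular curves}, arXiv:2608.10919.
\bibitem{Kraus} A. Kraus, \emph{Sur le d\'efaut de semi-stabilit\'e des courbes elliptiques \`a r\'eduction additive}, Manuscripta Math. 69 (1990).
\bibitem{Lemos} P. Lemos, \emph{Serre's uniformity conjecture for elliptic curves with rational cyclic isogenies}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{LH} \emph{Local heights on non-split Cartan modular curves}, preprint (2026), arXiv:2612.35425.
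\bibitem{MR} J. Mayle and J. Rouse, \emph{Rational points on modular curves via maps to elliptic curves with rank zero}, arXiv:2601.17202.
\bibitem{Mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. 44 (1978).
\bibitem{Olson} L. Olson, \emph{Points of finite order on elliptic curves with complex multiplication}, Manuscripta Math. 14 (1974).
\bibitem{Rohrlich} D. Rohrlich, \emph{Variation of the root number in families of elliptic curves}, Compositio Math. 87 (1993).
\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).
\bibitem{Sutherland} A. Sutherland, \emph{A local-global principle for rational isogenies of prime degree}, J. Th\'eor. Nombres Bordeaux 24 (2012).
\bibitem{Zywina} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.
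\bibitem{ZywinaSurj} D. Zywina, \emph{On the surjectivity of mod $\ell$ representations associated to elliptic curves}, arXiv:1508.07661.
\bibitem{ZywinaOpen} D. Zywina, \emph{Explicit open images for elliptic curves over $\Q$}, arXiv:2206.14959.
\end{thebibliography}

\end{document}
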